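# MULTI–PEAK SOLUTIONS AT STABLE CRITICAL SETS FOR DEGENERATE ELLIPTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct positive multi–peak solutions of singularly perturbed quasilinear equations with natural growth, for every $1<p<N$, under conditions of Berestycki–Lions type and without uniqueness for the limit equation. The peaks may lie at saddle points and maxima of the potential as well as at minima. For the $p$–Laplacian, any number of them can cluster at an isolated critical point which has nontrivial critical groups and is not a minimum. The proof uses a minimax principle with a small multiplier and a Pucci–Serrin type identity for solutions that are only Hölder continuous.

## 1. INTRODUCTION AND MAIN RESULTS

Let $\Omega$ be a domain of $\mathbb R^N$, $N\ge2$. Much is known about the positive solutions of
$$-\varepsilon^2\Delta u+V(x)u=f(u)\quad\text{in }\Omega$$
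that concentrate at finitely many points as $\varepsilon\to0$. Del Pino and Felmer [15, 16] obtained them variationally, under superlinearity and additional structural conditions on $f$. For power nonlinearities, several peaks can cluster at a maximum [23] or at a nondegenerate saddle point [12] of $V$. Under conditions of Berestycki–Lions type [1], there are solutions with peaks at several minima [4] and solutions with one peak at a saddle point or a maximum [5, 10, 13]. With further assumptions on $f$, there are also clusters at a maximum [6] or in a well with nontrivial topology [22].

The quasilinear theory is less complete. Giacomini and Squassina [18] produced peaks at $k$ distinct minima of $V$ for a class of degenerate operators. They assumed the Ambrosetti–Rabinowitz condition and uniqueness for the limit equation, and suggested that the latter is needed when $k>1$. For the $p$–Laplacian see also [20] and, for a Neumann problem, [30]. In this paper we remove both assumptions and go beyond minima.

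Throughout, $1<p<N$, $p^*=Np/(N-p)$, and
$$V\in C(\Omega),\qquad V\ge\alpha>0,\tag{1}$$
$$f\in C([0,\infty)),\qquad f(s)=o(s^{p-1})\ \text{ as }s\to0^+.\tag{2}$$
We put $F(s)=\int_0^sf$, $G(x,s)=F(s)-V(x)s^p/p$ and
$$\Omega_+:=\{x\in\Omega:\ G(x,s)>0\text{ for some }s>0\}.\tag{3}$$
The space $W_V(\Omega)$ consists of the $u\in W_0^{1,p}(\Omega)$ with $\|u\|_{W_V}^p:=\int(|Du|^p+V|u|^p)<\infty$.

Fix a field $\mathbb F$ of coefficients for singular homology. Let $h$ be continuous near a nonempty compact set $K$ and equal to a constant $h_0$ on $K$. We call $K$ a *well* of $h$ if $h>h_0$ on $O\setminus K$ for some neighbourhood $O$ of $K$. We call $K$ *$m$–stable* for $h$ if it has arbitrarily small open neighbourhoods $O\Subset O'$ such that:

(S1) either $K$ is a well, or $h$ is of class $C^1$ near $\overline{O'}$ and $Dh\ne0$ on $\overline{O'}\setminus O$;

(S2) for some $\kappa>0$ and every $\delta\in(0,\kappa)$ there are disjoint compact sets $Y_1,\dots,Y_m\subset\{h\ge h_0-\delta\}$ for which the inclusions induce nonzero maps
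$$H_*\big(O\cap\{h<h_0+\delta\},\,O\cap\{h<h_0-\kappa\}\big)\to H_*(O',O'\setminus Y_i).\tag{4}$$

Proposition 6.2 gives the following examples.

- Wells are $1$–stable. So are isolated critical points with nontrivial critical groups, in particular those of nonzero degree.
- Nondegenerate saddle points, and strict maximum sets satisfying (S1), are $m$–stable for every $m$.
- For a suitable field, every isolated critical point which has nontrivial critical groups and is not a minimum is $m$–stable for every $m$. So is every well that is a closed manifold of positive dimension.

Our first result concerns the model equation.

**Theorem 1.1.** *Assume (1), (2) and $\limsup_{s\to\infty}f(s)/s^{p^*-1}\le0$. Let $K_1,\dots,K_k\subset\Omega_+$ be compact sets, any two of them equal or disjoint. Assume that each set occurring $m$ times in this list is $m$–stable for $V$.*

*Then there are $\sigma,C>0$ such that, for all small $\varepsilon$, there exist $u_\varepsilon\in W_V(\Omega)\cap C^{1,\beta}_{\rm loc}(\Omega)$ and points $x_{\varepsilon,1},\dots,x_{\varepsilon,k}$ with the following properties:*

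(a) *$u_\varepsilon$ is a weak solution of*
$$-\varepsilon^p\Delta_pu+V(x)u^{p-1}=f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega;\tag{5}$$

(b) *$x_{\varepsilon,i}$ is a local maximum point of $u_\varepsilon$ with $u_\varepsilon(x_{\varepsilon,i})>\sigma$ and, as $\varepsilon\to0$,*
$$\operatorname{dist}(x_{\varepsilon,i},K_i)\to0,\qquad |x_{\varepsilon,i}-x_{\varepsilon,l}|/\varepsilon\to\infty\quad(i\ne l);$$

(c) *$u_\varepsilon(x)\le C\sum_ie^{-\sigma|x-x_{\varepsilon,i}|/\varepsilon}$ in $\Omega$;*

(d) *$\|u_\varepsilon\|_{W_V}^p\le C\varepsilon^{N-p}$, and every sequence $\varepsilon\to0$ has a subsequence along which $x_{\varepsilon,i}\to x_i\in K_i$ and*
$$u_\varepsilon(\varepsilon\,\cdot)-\sum_iU_i(\cdot-x_{\varepsilon,i}/\varepsilon)\to0\quad\text{in }W^{1,p}(\mathbb R^N),$$
*where $U_i$ is a ground state of the limit equation at $x_i$, as defined below.*

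This is a special case of a theorem on general operators. Let $j:\Omega\times[0,\infty)\times\mathbb R^N\to\mathbb R$ be continuous together with $j_s$ and $j_\xi$, and strictly convex and positively $p$–homogeneous in $\xi$. Assume that for every $M>0$
$$|j_s|\le C_M|\xi|^p,\quad|j_\xi|\le C_M|\xi|^{p-1}\qquad(x\in\Omega,\ s\le M).\tag{6}$$
Assume also that, for a continuous function $\varrho$ with $\nu:=(\inf\varrho)^p$, $\inf\varrho>0$ and $A(s):=\int_0^s\varrho$,
$$j(x,s,\xi)\ge\varrho(s)^p|\xi|^p,\qquad\limsup_{s\to\infty}\frac{f(s)}{\varrho(s)A(s)^{p^*-1}}\le0.\tag{7}$$
A constant $\varrho$ gives the growth condition of Theorem 1.1.

Let $\mathscr X$ be the set of nonnegative functions in $W^{1,p}(\mathbb R^N)\cap L^\infty(\mathbb R^N)$. For fixed $x\in\Omega$ and $u\in\mathscr X$ put
$$T_x(u)=\int j(x,u,Du),\qquad Q_x(u)=\int G(x,u),\qquad I_x=T_x-Q_x.$$
A *solution at $x$* is a function $U\in\mathscr X\setminus\{0\}$ that solves the limit equation
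$$-\operatorname{div}j_\xi(x,U,DU)+j_s(x,U,DU)+V(x)U^{p-1}=f(U)\quad\text{in }\mathbb R^N.\tag{8}$$
Let $\Sigma(x)$ be the infimum of $I_x$ over these solutions. Those attaining it are the *ground states*.

**Theorem 1.2.** *Assume (1), (2), (6), (7). Let $K_1,\dots,K_k\subset\Omega_+$ be compact sets, any two of them equal or disjoint. Assume that each set $K$ occurring $m$ times in this list satisfies one of the following conditions.*

(A) *$m=1$ and $K$ is a well of $\Sigma$.*

(B) *$K$ is $m$–stable for $V$, and near $K$ the function $j$ does not depend on $x$. If $m>1$, it depends there on $\xi$ only through $|\xi|$.*

(C) *$K$ is $m$–stable for $\Sigma$. For $x$ near $K$, the functions $V,j$ are of class $C^1$ and the solution at $x$ is unique up to translations.*

*Then for all small $\varepsilon$ there is a positive, locally Hölder continuous weak solution $u_\varepsilon\in W_V(\Omega)$ of*
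$$-\varepsilon^p\operatorname{div}j_\xi(x,u,Du)+\varepsilon^pj_s(x,u,Du)+V(x)u^{p-1}=f(u)\quad\text{in }\Omega\tag{$P_\varepsilon$}$$
*with the properties* (b), (c), (d) *of Theorem 1.1.*

Case (A) already gives the existence and concentration statements of [18, Theorem 1.2]. Indeed, by formula (21) below, conditions (2) and (12) of that paper provide a well of $\Sigma$ inside each minimum set of $V$. Its conditions (6), (9), (10) and (11), namely Ambrosetti–Rabinowitz, the two one–sided conditions on $j_s$ and uniqueness, are not needed. The solutions are of class $C^{1,\beta}_{\rm loc}$ whenever $j$ satisfies the structure conditions of [17, 28].

To our knowledge, Theorem 1.1 is new even for $p=2$. It gives clusters at degenerate saddle points, combines sets of different types, and requires only continuity of $f$.

One may ask whether (A) extends to the other critical sets of $\Sigma$. The next result shows that it does not. When $V$ and $j$ are of class $C^1$, put
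$$\mathscr F_x(U):=\int\Big[j_x(x,U,DU)+\frac1pDV(x)U^p\Big].\tag{9}$$

**Theorem 1.3.** (i) *There is no solution at $x$ if $x\notin\Omega_+$. Suppose that $V,j$ are of class $C^1$ near $x_0$, and that positive solutions of $(P_\varepsilon)$ satisfy* (b)–(d) *with $k=1$ and $K_1=\{x_0\}$. Then $\mathscr F_{x_0}(U)=0$ for some ground state $U$ at $x_0$.*

(ii) *There are $\Omega,V,f,j$ satisfying (1), (2), (6), (7) such that $\Sigma$ has a strict maximum at a point $x_0\in\Omega_+$, but no such family of solutions exists.*

Part (i) is known for more regular equations [27]. The treatment of minima in Theorem 1.1 is also sharp, since in the model semilinear case there are no clusters at a nondegenerate minimum [23]. We have not been able to decide whether isotropy is needed in (B) when $m>1$.

Our penalization treats the centres of the peaks as independent variables and enters with a small unknown multiplier. It requires a Pucci–Serrin identity. The version in [14] assumes Lipschitz regularity, which is not available under (6) and (7), so we prove the identity without it.

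Several ideas come from earlier work. Dilating a compact family of ground states is from [4], and auxiliary translation variables appear in [10]. A multiplier is removed through a variational identity in [13], and restricted minimax principles with a multiplier go back to [26]. Nearly colliding peaks serve as a boundary for the variational problem in [6, 23].

The paper is organized as follows:

- Section 2 introduces the penalization and proves its compactness property;
- Section 3 proves the variational identity and studies (8);
- Section 4 contains the energy estimates and locates the peaks;
- Section 5 proves the three theorems;
- Section 6 contains the minimax principle and the examples of stable sets.

*Notation.* $B_r(y)$ is an open ball and $B_r=B_r(0)$. The norms of $L^p$ and $W^{1,p}$ are $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$. Functions in $W_0^{1,p}$ are extended by zero. We put $\theta=(N-p)/N$ and $q=p+p^2/N\in(p,p^*)$. We fix $s_0>0$ with $|f(s)|\le\frac\alpha4s^{p-1}$ on $[0,s_0]$.

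## 2. PENALIZATION AND COMPACTNESS

We work with functions taking values in an interval $[0,M]$. Since $j_\xi\cdot\xi=pj$, there is $\gamma>0$ such that
$$|j_s|\le\gamma\,j_\xi\cdot\xi\quad\text{for }s\le M.\tag{10}$$
In the next two lemmas $\mathscr L(y,s,\xi)$ is a function of the form $j(x_0+\varepsilon y,s,\xi)$, $\varepsilon\ge0$, on a domain $O$. Unless stated otherwise, its derivatives are evaluated at $(y,u,Du)$.

**Lemma 2.1.** *Let $b\in L^\infty_{\rm loc}(O)$ with $b\ge-b_0$, and let $\mathscr C=\{v\in W_0^{1,p}(O):0\le v\le M,\ \int|b|v^p<\infty\}$. Let $u\in\mathscr C$ satisfy*
$$\int\mathscr L_\xi\cdot D(v-u)+(\mathscr L_s+bu^{p-1})(v-u)\ge0\quad\text{for all }v\in\mathscr C.\tag{11}$$
*Then the following hold, with constants depending only on $M$, $b_0$ and the structural data.*

(a) *$\sup_{B_{1/2}(y)}u\le C\|u\|_{L^p(B_1(y))}$ for all $y\in\mathbb R^N$.*

(b) *$u$ is locally Hölder continuous. If $B_1(y)\subset O$ and $|b|\le b_0$ there, then $\|u\|_{C^{0,\beta}(B_{1/2}(y))}\le C$.*

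(c) *If $0<\sup u<M$, then $u>0$ and $-\operatorname{div}\mathscr L_\xi+\mathscr L_s+bu^{p-1}=0$ in $O$.*

(d) *If $b\ge\alpha/2$ outside a nonempty closed set $Z$, and $d=\operatorname{dist}(\cdot,Z)$, then*
$$\int_{\{d\ge1\}}e^{p\sigma d}(|Du|^p+bu^p)\le C\|u\|_p^p,\qquad u\le C\|u\|_pe^{-\sigma d}.$$

*Proof.* Let $\zeta\ge0$ be bounded and Lipschitz, and let $0\le l\le M$. For small $t>0$, take $v=u-t\zeta^p(u-l)^+e^{\gamma u}$ in (11). If $\zeta$ has compact support in $O$ and $|b|\le b_0$ on it, take also $v=u+t\zeta^p(u-l)^-e^{-\gamma u}$. By (10) and Young's inequality we get, respectively,
$$\int\zeta^p|D(u-l)^\pm|^p\le C\int|D\zeta|^p\big((u-l)^\pm\big)^p+C\int\zeta^pu^{p-1}(u-l)^\pm.$$
De Giorgi's estimates [19, Chapter 7] give (a) and (b).

If $\sup u<M$, then (11) makes $u$ a bounded supersolution. The weak Harnack inequality [29] gives $u>0$. Variations of both signs are then allowed, and (c) follows.

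The first test function with $l=0$ gives, more precisely,
$$\int\zeta^p(\nu|Du|^p+bu^p)e^{\gamma u}\le C\int|D\zeta|^pu^p.\tag{12}$$
Choose $\zeta=\min\{d,1\}e^{\sigma\min\{d,n\}}$ with $\sigma$ small, and let $n\to\infty$. This proves the first bound in (d). The second follows from (a). □

The next lemma uses a test function from [2]. Put $\psi(s)=\operatorname{sign}(s)(e^{\gamma|s|}-1)/\gamma$, so that $\psi'-\gamma|\psi|=1$.

**Lemma 2.2.** *Let $\mathscr L_n\to\mathscr L$ locally uniformly together with their derivatives in $s$ and $\xi$. Let $0\le u_n\le M$ be bounded in $W^{1,p}(O)$ and converge to $u$ in $L^p(O)$. Let $0\le\zeta\le1$ be Lipschitz and $\varphi_n=\zeta\psi(u_n-u)$. If*
$$\limsup_n\int\mathscr L_{n,\xi}(y,u_n,Du_n)\cdot D\varphi_n+\mathscr L_{n,s}(y,u_n,Du_n)\varphi_n\le0,$$
*then $\int\zeta|Du_n-Du|^p\to0$.*

*Proof.* Put $X_n=\mathscr L_{n,\xi}(y,u_n,Du_n)$, $X_n'=\mathscr L_{n,\xi}(y,u_n,Du)$ and $d_n=(X_n-X_n')\cdot D(u_n-u)\ge0$. In $L^{p'}$, the sequence $X_n$ is bounded and $X_n'$ converges. By (10),
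$$|\mathscr L_{n,s}|\le\gamma\big(d_n+X_n'\cdot D(u_n-u)+X_n\cdot Du\big).$$
The functions $\psi(u_n-u)$ are uniformly bounded and tend to zero in $L^p$. Hence the hypothesis reduces to $\limsup\int\zeta(\psi'-\gamma|\psi|)(u_n-u)\,d_n\le0$, that is, $\zeta d_n\to0$ in $L^1$. By strict convexity, $Du_n\to Du$ a.e. on $\{\zeta>0\}$ along subsequences. Since $|Du_n|^p\le C(d_n+|Du|^p)$, Vitali's theorem applies. □

We now define the penalization. Fix open sets $\Lambda_i\Subset\Omega$ and numbers $M_0\ge s_0$ and $0<\mu_0<1/2$. Put $M=M_0+1$. The remaining parameters are $0<\eta<\mu_0$, $R\ge1$, $L>2R$ and open sets $O_i\Subset O_i'\subset\Lambda_i$. All of these are specified in Section 4.

Let $\mathscr C_\varepsilon$ be the closed convex set of the $u\in W_{V(\varepsilon\cdot)}(\Omega/\varepsilon)$ with $0\le u\le M$, and put
$$J_\varepsilon(u)=\int j(\varepsilon y,u,Du)-G(\varepsilon y,u).$$
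By (6), the directional derivative $J_\varepsilon'(u)[v-u]$ exists and is continuous in $(u,v)\in\mathscr C_\varepsilon^2$.

Fix a smooth function $\omega:\mathbb R^N\to[0,1]$, vanishing outside $B_1$, with $\omega(0)=1$ and $D\omega\ne0$ wherever $0<\omega<1$. For $a=(a_1,\dots,a_k)\in\mathbb R^{Nk}$ put $\omega_i(y)=\omega((y-a_i)/R)$ and
$$\mu_i=\int\omega_iu^p,\qquad\tau=\int\Big(1-\sum_i\omega_i\Big)u^p+\int\big((u-M_0)^+\big)^p.$$
Define
$$\Pi(a,u)=\sum_i\pi_i(\varepsilon a_i)+\sum_{i<l}\chi_1(|a_i-a_l|)+\sum_i\chi_2(\mu_i)+\chi_3(\tau).\tag{13}$$
Here $\pi_i,\chi_1,\chi_2,\chi_3$ are smooth functions with values in $[0,2]$ such that:

- $\pi_i=0$ on $O_i$ and $\pi_i=2$ outside $O_i'$;
- $\chi_1=0$ on $[2L,\infty)$ and $\chi_1=2$ on $[0,L]$;
- $\chi_2=0$ on $[2\mu_0,1/(2\mu_0)]$ and $\chi_2=2$ outside $(\mu_0,1/\mu_0)$;
- $\chi_3=0$ on $(-\infty,\eta]$ and $\chi_3=2$ on $[2\eta,\infty)$.

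We call $(a,u)$ *admissible* if $\Pi(a,u)<2$. In that case
$$\varepsilon a_i\in O_i',\quad|a_i-a_l|>L,\quad\mu_i>\mu_0,\quad\tau<2\eta,\quad\|u\|_p^p\le k/\mu_0+1.\tag{14}$$
If moreover $\zeta\ge0$ is bounded, Lipschitz and zero on $\bigcup B_R(a_i)$, the inequalities of Hölder and Sobolev give
$$\int\zeta^pu^q\le(2\eta)^{p/N}\|\zeta u\|_{p^*}^p\le C\eta^{p/N}\int\big(\zeta^p|Du|^p+|D\zeta|^pu^p\big).\tag{15}$$

A *critical triple* is a triple $(a,u,\lambda)$ with $(a,u)$ admissible, $\lambda\ge0$ and
$$\lambda\,\partial_a\Pi=0,\qquad(J_\varepsilon'(u)+\lambda\,\partial_u\Pi)[v-u]\ge0\quad\text{for all }v\in\mathscr C_\varepsilon.\tag{16}$$
We have $\partial_u\Pi[\varphi]=\int P_s(y,u)\varphi$, where
$$P(y,s)=\sum_i\big(\chi_2'(\mu_i)-\chi_3'(\tau)\big)\omega_i(y)s^p+\chi_3'(\tau)\big(s^p+((s-M_0)^+)^p\big).\tag{17}$$
Thus $|P_s|\le Cs^{p-1}$. We only consider $\lambda$ so small that $\lambda|P_s|\le\frac\alpha4s^{p-1}$.

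In Proposition 2.3 and Lemmas 2.4 and 4.1, the number $\eta$ must be small. The required smallness does not depend on $R,L,O_i,O_i'$ or $\varepsilon$.

**Proposition 2.3.** *For small $\varepsilon$, every critical triple satisfies $0<u\le M_0+\frac12$ and*
$$-\operatorname{div}j_\xi(\varepsilon y,u,Du)+j_s(\varepsilon y,u,Du)=G_s(\varepsilon y,u)-\lambda P_s(y,u)\quad\text{in }\Omega/\varepsilon.\tag{18}$$
*Moreover, with $d(y)=\min_i|y-a_i|$ and constants independent of $\varepsilon$, $O_i$, $O_i'$,*
$$u\le Ce^{-\sigma d},\qquad\int e^{p\sigma d}\big(|Du|^p+V(\varepsilon y)u^p\big)\le C.$$

*Proof.* Inequality (11) holds with $b=V(\varepsilon y)+(\lambda P_s-f(u))/u^{p-1}$, the quotient being read as $0$ where $u=0$. This function is uniformly bounded below, and uniformly bounded on the balls $B_{R+2}(a_i)$.

Since $\tau<2\eta$ and $\eta$ is small, Lemma 2.1(a) gives $u\le s_0$ outside $Z=\bigcup\overline B_{R+1}(a_i)$. On $Z$, the Hölder estimate and $\int((u-M_0)^+)^p<2\eta$ give $u\le M_0+\frac12$. Outside $Z$ we have $b\ge V/2$. Now apply Lemma 2.1(c), (d), and (12) with $\zeta=1$. □

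**Lemma 2.4.** *Fix $\varepsilon$. Let $\Pi(a^n,u_n)\le1$, $J_\varepsilon(u_n)\le\bar c$ and $\lambda_n\to\lambda$. Assume that, for some $\sigma_n\to0$,*
$$|\lambda_n\partial_a\Pi|\le\sigma_n,\qquad(J_\varepsilon'(u_n)+\lambda_n\partial_u\Pi)[v-u_n]\ge-\sigma_n\|v-u_n\|\quad(v\in\mathscr C_\varepsilon).$$
*Then there is a critical triple $(a,u,\lambda)$ with $J_\varepsilon(u)\le\bar c$.*

*Proof.* Since $F(s)\le Cs^p$ on $[0,M]$, (14) and the energy bound show that $(u_n)$ is bounded in $\mathscr C_\varepsilon$. We may assume $a^n\to a$ and $u_n\rightharpoonup u$.

Inequality (12) holds for $u_n$ up to an error $o(1)$, with coefficients satisfying $b_nu_n^p\ge\frac\alpha2u_n^p-Cu_n^q$. For large $\rho$, choose $\zeta=0$ on $B_\rho$ and $\zeta=1$ outside $B_{2\rho}$, with $|D\zeta|\le1/\rho$. By (15), the term $u_n^q$ can be absorbed, so $\limsup_n\int_{|y|>2\rho}u_n^p\le C\rho^{-p}$. Hence $u_n\to u$ in $L^p$.

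Put $\varphi_n=\psi(u_n-u)$. The function $u_n-e^{-\gamma M}\varphi_n$ lies between $u_n$ and $u$, so it may be used as $v$. Since $\int Vu_n^{p-1}\varphi_n\ge\int Vu^{p-1}\varphi_n\to0$, Lemma 2.2 applies with $\zeta=1$ and gives $u_n\to u$ in $W^{1,p}$. We now pass to the limit, using lower semicontinuity for the term $\int Vu_n^p$. □

## 3. A PUCCI–SERRIN TYPE IDENTITY AND THE LIMIT EQUATION

**Theorem 3.1.** *Let $\mathscr L(y,s,\xi)$ and $H(y,s)$ be of class $C^1$ for $y\in O$, $0\le s\le M$, $\xi\in\mathbb R^N$. Assume that $\mathscr L$ is convex and positively $p$–homogeneous in $\xi$, with $\mathscr L\ge\nu|\xi|^p$. Let $u\in W^{1,p}_{\rm loc}(O)$, $0\le u\le M$, be a locally Hölder continuous weak solution of $-\operatorname{div}\mathscr L_\xi+\mathscr L_s=H_s$.*

*Then $Du\in L^{p+1}_{\rm loc}(O)$ and, for all $X\in C_c^\infty(O,\mathbb R^N)$,*
$$\int\sum_{i,l}D_iX^l\,\mathscr L_{\xi_i}D_lu=\int(\mathscr L-H)\operatorname{div}X+X\cdot(\mathscr L_y-H_y).\tag{19}$$

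*Proof.* The statement is local, so we may assume $u\in C^{0,\beta}$ with $0<\beta<1$. By homogeneity, we have locally $|\mathscr L_y|+|\mathscr L_s|+|\xi||\mathscr L_\xi|\le C|\xi|^p$. For small $|t|$, put $v(y)=u(y+tX(y))$ and
$$e(t)=\int\mathscr L(y,v,Dv)-\mathscr L(y,u,Du).$$
The change of variable $y\mapsto y+tX(y)$ shows that $|e(t)|\le C|t|$ and
$$e'(0)=\int\sum_{i,l}D_iX^l\mathscr L_{\xi_i}D_lu-\mathscr L\operatorname{div}X-X\cdot\mathscr L_y.$$
Define
$$\mathscr B(y,\xi)=\mathscr L(y,u,\xi)-\mathscr L(y,u,Du)-\mathscr L_\xi(y,u,Du)\cdot(\xi-Du)\ge0,$$
$$\rho_t=\int_0^1\mathscr L_s\big(y,u+s(v-u),Dv\big)\,ds-\mathscr L_s(y,u,Du).$$
Testing the equation with the bounded function $v-u$ gives
$$e(t)=\int\mathscr B(y,Dv)+\int(H_s+\rho_t)(v-u).\tag{20}$$

**Step I.** Suppose that $Du\in L^{p+r}_{\rm loc}$ with $0\le r<1$. We show that $Du\in L^{p+r+\beta}_{\rm loc}$.

Fix a ball $B\Subset O$. Take $X=\zeta z$, where $|z|\le1$ and $\zeta$ is a cut–off function equal to $1$ near $\overline B$. For $t>0$ we have
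$$\|v-u\|_\infty\le Ct^\beta,\qquad\|v-u\|_{p+r}\le Ct,\qquad|\rho_t|\le C(|Du|^p+|Dv|^p).$$
Write $|v-u|=|v-u|^{1-r}|v-u|^r$ and use Hölder's inequality in (20). Uniformly in $z$, we obtain
$$\int_B\mathscr B(y,Du(y+tz))\,dy\le Ct^{\beta+r(1-\beta)}.$$
Average in $z$ against a mollifier. Since $\mathscr B$ is convex in $\xi$, the same bound holds for $\int_B\mathscr B(y,Du_t)$, where $u_t$ is the mollification of $u$ at scale $t$. But $|Du_t|\le Ct^{\beta-1}$, so by Euler's relation
$$\mathscr B(y,Du_t)\ge(p-1)\nu|Du|^p-Ct^{\beta-1}|Du|^{p-1}.$$
Put $l=C't^{\beta-1}$ with $C'$ large. As $\mathscr B\ge0$, for all large $l$ we get
$$\int_{B\cap\{|Du|>l\}}|Du|^p\le Cl^{-r-\beta/(1-\beta)}.$$
Hence $Du\in L^{p+r+\beta}(B)$. Starting from $r=0$, finitely many steps give $Du\in L^{p+1}_{\rm loc}$.

**Step II.** Let $X$ be arbitrary. By Step I, $\rho_t\to0$ in $L^{(p+1)/p}$ and $(v-u)/t\to X\cdot Du$ in $L^{p+1}$. By (20),
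$$\lim_{t\to0}\frac1t\int\mathscr B(y,Dv)=e'(0)-\int H_s\,X\cdot Du.$$
Since $\mathscr B\ge0$ and $t$ takes both signs, this limit is zero. An integration by parts gives (19). □

Every solution $U$ of (8) satisfies (11) for any $M>\sup U$. By Lemma 2.1 it is positive and uniformly Hölder continuous, so it tends to zero at infinity, and the decay is exponential. By (12) with $\zeta=1$, we have $\max U>s_0$. We call $U$ *centred* if $\int y\,(U-s_0)^+dy=0$.

For $u\in\mathscr X$ with $Q_x(u)>0$, put $E_x(u)=\max_{t>0}I_x(u(\cdot/t))$. The next proof follows the constrained approach of [1]; see [21] for related quasilinear results.

**Theorem 3.2.** (a) *There is a solution at $x$ if and only if $x\in\Omega_+$. On $\Omega_+$ ground states exist, $\Sigma$ is positive and continuous, and*
$$\Sigma(x)=\min_{Q_x(u)>0}E_x(u),\qquad E_x(u)=\frac pN\,T_x(u)\Big(\frac{\theta\,T_x(u)}{Q_x(u)}\Big)^{(N-p)/p}.\tag{21}$$
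*Every solution satisfies $Q_x=\theta T_x$. For $u\in\mathscr X$,*
$$T_x(u)\le N\Sigma(x)/p\quad\Longrightarrow\quad Q_x(u)\le\theta\,T_x(u).\tag{22}$$

(b) *Let $K\subset\Omega_+$ be compact. The pairs $(x,U)$, with $x\in K$ and $U$ a centred ground state at $x$, form a compact subset of $K\times(W^{1,p}\cap L^\infty)$.*

(c) *On an open subset of $\Omega_+$ where $V,j$ are of class $C^1$ and the centred ground state $U_x$ is unique, $\Sigma$ is of class $C^1$ and $D\Sigma(x)=\mathscr F_x(U_x)$.*

*Proof.* For $x\in K$ let
$$S_M(x)=\sup\{Q_x(u):u\in\mathscr X,\ u\le M,\ T_x(u)\le1\}.$$
This is finite, because $G\le-\frac\alpha{2p}s^p+Cs^{p^*}$ on $[0,M]$. Testing with functions that are constant on a large ball, we find $S_0>0$ and $M_1$ such that $S_M\ge S_0$ on $K$ for all $M\ge M_1$. By dilation,
$$Q_x(u)\le S_M(x)\,T_x(u)^{1/\theta}\quad\text{if }u\le M.\tag{23}$$

**Step I.** Fix $M\ge M_1$. Competitors with $Q_x\ge0$ are bounded in $W^{1,p}$. On them, $T_x$ and $Q_x$ are continuous in $x$ uniformly with respect to $u$. So $S_M$ is continuous.

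Let $0\le u_n\le M$, $\limsup T_x(u_n)\le1$ and $Q_x(u_n)\to S_M(x)$. We claim that, after translations, a subsequence converges in $L^p$ to a maximizer. Since $G\le Cs^q$, Lions' lemma [24, Lemma I.1] lets us assume $u_n\rightharpoonup u\ne0$. Choose $r_n\to\infty$ such that $\|u_n-u\|_{L^p(B_{r_n+1})}\to0$ and the $W^{1,p}$ norm of $u_n$ on $B_{r_n+1}\setminus B_{r_n-1}$ tends to zero.

Cutting off in this annulus splits $u_n$ into an inner part $v_n$ and an outer part $w_n$. The functionals $T_x$ and $Q_x$ split accordingly up to $o(1)$, and $v_n\to u$ in $L^p$. Along a subsequence, $T_x(v_n)\to t\ge T_x(u)>0$. By (23) we have $1\le t^{1/\theta}+(1-t)^{1/\theta}$, so $t=1$. Thus $Dw_n\to0$ in $L^p$, and
$$S_M(x)\le Q_x(u)-\frac\alpha{2p}\limsup\|w_n\|_p^p.$$
This proves the claim.

**Step II.** We bound the maximizers independently of $M\ge M_1$ and $x\in K$. Let $u$ be one, so that $T_x(u)=1$. Put $w=A(u)$; then $\|Dw\|_p\le1$. Applying (23) to $\min\{u,l\}$ gives
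$$S_0\int_{\{u>l\}}j(x,u,Du)\le\int_{\{u>l\}}\big(F(u)-F(l)\big).$$
Given $\epsilon>0$, condition (7) yields $t_0$ such that, for $t=A(l)\ge t_0$,
$$\|D(w-t)^+\|_p^p\le C\epsilon\int\Big[((w-t)^+)^{p^*}+t^{p^*-1}(w-t)^+\Big].$$
For small $\epsilon$, the first term on the right is absorbed by Sobolev's inequality. Hölder's inequality then gives
$$\|(w-t)^+\|_{p^*}^{p-1}\le C\epsilon\big(t\,|\{w>t\}|^{1/p^*}\big)^{p^*-1}.$$
So the numbers $y_n=t_0|\{w>(2-2^{-n})t_0\}|^{1/p^*}$ satisfy
$$y_0\le C,\qquad y_{n+1}\le C\epsilon^{1/(p-1)}2^ny_n^{(p^*-1)/(p-1)},$$
with $C$ independent of $\epsilon$ and $M$. For a fixed small $\epsilon$ it follows that $y_n\to0$, that is, $w\le2t_0$. Consequently $S_M=:S$ does not depend on $M$ for large $M$.

**Step III.** Dilate a maximizer so that $Q_x=\theta T_x$. The resulting function minimizes $ST_x^{1/\theta}-Q_x$ on $\mathscr X$, and at that point the derivative of this functional is $I_x'$. By Lemma 2.1(c), it is a solution.

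Conversely, let $U$ be a solution at any $x\in\Omega$. Take $X=\zeta(y/\rho)y$ in (19), with a cut–off function $\zeta$, and let $\rho\to\infty$. We get $Q_x(U)=\theta T_x(U)>0$. So $x\in\Omega_+$ and, by (23),
$$I_x(U)=\frac pNT_x(U)\ge\frac pN\big(\theta/S(x)\big)^{(N-p)/p}.$$
Equality holds exactly for the dilated maximizers. Thus the right side is $\Sigma(x)$, and (a) follows from (23).

By Steps I and II, a sequence of ground states at points $x_n\to x$ has a subsequence converging in $L^p$, after translations, to a ground state at $x$. By Lemmas 2.1(b) and 2.2, it converges uniformly and in $W^{1,p}$. If the ground states are centred, the translations converge too. This proves (b).

In (c), the map $x\mapsto U_x$ is continuous by (b), and
$$E_{x'}(U_{x'})-E_x(U_{x'})\le\Sigma(x')-\Sigma(x)\le E_{x'}(U_x)-E_x(U_x).$$
The derivative $\partial_xE_x(u)$ is jointly continuous, and equals $\mathscr F_x(u)$ when $Q_x(u)=\theta T_x(u)$. This proves (c). □

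The last result of this section is needed only for clusters.

**Lemma 3.3.** *If $j(x,s,\cdot)$ is radial for every $s$, then $\{U\ge s_0\}$ is a ball for every solution $U$ at $x$.*

*Proof.* We use Brock's continuous Steiner symmetrization $v\mapsto v^t$ in a given direction. The following facts are from [3], the last one being its Theorems 6.1 and 6.2. They are collected in [7, Section 2].

- The symmetrization is equimeasurable and commutes with truncations.
- If $v\ge0$ is Lipschitz and supported in $B_\rho$, then so is $v^t$. Moreover $|v^t-v|\le\rho t\operatorname{Lip}v$ and $\|Dv^t\|_p\le\|Dv\|_p$.
- Suppose also that $v$ is $C^1$ on $\{0<v<\sup v\}$, and that $\|Dv\|_p^p-\|Dv^t\|_p^p=o(t)$ in every direction. Then $\{0<v<\sup v,\ Dv\ne0\}$ is a disjoint union of open annuli. On each of them $v$ is radially decreasing, and in its hole $v$ is at least its value on the inner sphere.

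Write $j=\frac1pb(s)^p|\xi|^p$, and put $w=\int_0^Ub$ and $\bar w=\int_0^{s_0}b$. Then $-\Delta_pw=\phi(w)$, where $\phi$ is continuous, $|\phi(w)|\le Cw^{p-1}$, and $\phi<0$ on $(0,\bar w]$. By [17, 28] and Harnack's inequality, $w\in C^1$ and $|Dw|\le Cw$.

Let $l_n=2^{-n}\max w$. The layer $\min\{(w-l_{n+1})^+,l_n-l_{n+1}\}$ has Lipschitz constant at most $C2^{-n}$. By exponential decay, it is supported in $B_{C(n+1)}$. Summing over the layers gives $w^t\in W^{1,p}$ and $\|w^t-w\|_p\le Ct$. By convexity, the equation and equimeasurability,
$$\frac1p\big(\|Dw^t\|_p^p-\|Dw\|_p^p\big)\ge\int\phi(w)(w^t-w)=\int\!\!\int_0^1\big[\phi(w)-\phi(w+s(w^t-w))\big]ds\,(w^t-w)=o(t).$$
No layer gains energy, so the third fact applies to every $(w-l_n)^+$. Letting $n\to\infty$, each component of $\{Dw\ne0\}$ is an annulus as above, with radii $r_1<r_2\le\infty$.

On such an annulus, the positive function $r^{N-1}|w'|^{p-1}$ vanishes at $r_1$ and has derivative $r^{N-1}\phi(w)$. Hence $w(r_1)>\bar w$. An annulus meeting $\{w<\bar w/2\}$ therefore contains a shell on which $w$ falls from $\bar w$ to $\bar w/2$. The width of this shell is bounded below, so there are finitely many such annuli.

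If all of them were bounded, $w$ would be constant near infinity, which is impossible. So one of them is unbounded, and $\{w\ge\bar w\}$ is a ball. □

## 4. ENERGY ESTIMATES

Assume the hypotheses of Theorem 1.2. For each $K_i$, let $h=V$ in case (B) and $h=\Sigma$ otherwise. In case (B), formula (21) shows that near $K_i$ the function $\Sigma$ is a strictly increasing function of $V$. Let $c_i$ be the value of $\Sigma$ on $K_i$, and put $c=\sum c_i$. We now fix the parameters, making the same choices for equal sets.

*The sets $\Lambda_i$.* Take small neighbourhoods $\Lambda_i\Subset\Omega_+$ of $K_i$ whose closures are equal or disjoint. The assumptions made near $K_i$ are to hold near $\overline\Lambda_i$. If $K_i$ is a well, we require $\Sigma>c_i$ on $\overline\Lambda_i\setminus K_i$.

We attach profiles $U_{i,z}$ to points $z\in\overline\Lambda_i$. In case (C), $U_{i,z}$ is the centred ground state at $z$. In cases (A) and (B), it is one fixed centred ground state at a point $z_i^0\in K_i$. In case (A) only $z=z_i^0$ will be used. In case (B), $E_z(U_{i,z})$ is a continuous, strictly increasing function of $V(z)$, equal to $c_i$ on $K_i$.

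For a ground state of energy $c_i$ we have $T(U(\cdot/t))=t^{N-p}Nc_i/p$ and $I(U(\cdot/t))=(t^{N-p}-\theta t^N)Nc_i/p$. So, after shrinking $\Lambda_i$, there is $\kappa_0>0$ such that for $t\in\{\frac12,2\}$
$$I_z(U_{i,z}(\cdot/t))\le c_i-\kappa_0,\qquad\operatorname{sign}(t-1)\big[T_z(U_{i,z}(\cdot/t))-Nc_i/p\big]\ge2\kappa_0.\tag{24}$$

*The numbers $M_0,\mu_0,\eta$.* Let $\mathscr P$ be the set of all $U(\cdot/t)$, where $\frac12\le t\le2$ and $U$ is a centred ground state at a point of $\bigcup\overline\Lambda_i$. It is compact in $W^{1,p}\cap L^\infty$. Choose $M_0$ and $\mu_0$ such that
$$U\le M_0,\qquad4\mu_0\le\|U\|_p^p\le1/(4k\mu_0)\qquad(U\in\mathscr P).$$
Then fix $\eta<\mu_0$ as small as required in Section 2 and Lemma 4.1.

*The number $R$.* Put $\tau_R(U)=\int(1-\omega(y/R))U^p$. Take $R$ so large that $\tau_R<\eta/k$ on $\mathscr P$ and that, for every translate $U$ of an element of $\mathscr P$,
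$$\tau_R(U)\le2\eta,\quad\int(D\omega)(y/R)\,U^p=0\quad\Longrightarrow\quad\tau_R(U)<\eta/k.\tag{25}$$
To see that this is possible, suppose that (25) fails for $R_n\to\infty$ and $U_n(\cdot-y_n)$. We may assume $U_n\to U\in\mathscr P$ and $y_n/R_n\to z\in\mathbb R^N\cup\{\infty\}$. Then $D\omega(z)=0$ and $\eta/k\le(1-\omega(z))\|U\|_p^p\le2\eta$. So $0<\omega(z)<1$, contrary to the choice of $\omega$.

*The number $L$.* Suppose that $K_i$ is repeated. There is $R'$ with the following property: every solution $U\le M$ at a point of $\overline\Lambda_i$ with $\|U\|_p^p\le k/\mu_0+1$ satisfies
$$\int_{\mathbb R^N\setminus B_{R'}(y_0)}U^p<\mu_0\quad\text{for some }y_0.\tag{26}$$
In case (C) this follows from Theorem 3.2(b). In case (B), $\{U\ge s_0\}$ is a ball of bounded volume by Lemma 3.3, and Lemma 2.1(d) applies. If no set is repeated, put $R'=0$.

Let $e_L=\sup\{U(y):U\in\mathscr P,\ |y|\ge L\}$. By compactness and positivity, we can choose $L>2R+2R'$ with
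$$e_L\le s_0,\qquad(k+1)C_M\sup_{U\in\mathscr P}\int_{\{U\le e_L\}}|DU|^p\le\kappa_0.\tag{27}$$

Finally, let $O_i\Subset O_i'\subset\Lambda_i$ satisfy (S1) and (S2). In case (A) any such nested neighbourhoods of $K_i$ will do. None of the previous choices depends on them.

For admissible $(a,u)$ put
$$\mathscr V_i=\{y:|y-a_i|\le|y-a_l|\text{ for all }l\},\qquad\Theta_i(a,u)=\int_{\mathscr V_i}j(\varepsilon y,u,Du).$$
The functions $\Theta_i$ are continuous.

**Lemma 4.1.** *Let $Y_i\subset\overline\Lambda_i$ be disjoint compact sets with $\Sigma\ge c_i'>0$ on $Y_i$. Let $\varepsilon_n\to0$, and let $(a^n,u_n)$ be admissible with $\varepsilon_na_i^n\in Y_i$ and $\Theta_i=Nc_i'/p$ for all $i$. Then $\liminf J_{\varepsilon_n}(u_n)\ge\sum c_i'$.*

*Proof.* The sequence $(u_n)$ is bounded in $W^{1,p}$, and $|a_i^n-a_l^n|\to\infty$. We may assume $\varepsilon_na_i^n\to x_i\in Y_i$ and $u_n(a_i^n+\cdot)\rightharpoonup U_i$. By lower semicontinuity, $T_{x_i}(U_i)\le Nc_i'/p$. So (22) gives $Q_{x_i}(U_i)\le\theta T_{x_i}(U_i)$.

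For $\rho>R$, let $\zeta$ be a cut–off function equal to $0$ on $\bigcup B_\rho(a_i^n)$ and to $1$ outside $\bigcup B_{\rho+1}(a_i^n)$, with $|D\zeta|\le1$. Since $G\le Cs^q$ and $\eta$ is small, (15) gives
$$\int_{\mathbb R^N\setminus\bigcup B_{\rho+1}(a_i^n)}G\le\theta\int\zeta^pj+C\int|D\zeta|^pu_n^p.$$
Therefore
$$\liminf_n\int(\theta j-G)\ge\sum_i\Big[\theta\int_{B_\rho}j(x_i,U_i,DU_i)-\int_{B_{\rho+1}}G(x_i,U_i)-C\int_{|y|>\rho}U_i^p\Big].$$
As $\rho\to\infty$, the right side has a nonnegative limit. It remains to note that $J_{\varepsilon_n}(u_n)=\sum c_i'+\int(\theta j-G)$. □

**Lemma 4.2.** *For every small $\delta>0$ and every $\varepsilon<\varepsilon(\delta)$, there are compact sets $\mathscr D_0\subset\mathscr D$ and a continuous map $\Gamma_0:\mathscr D\to\mathbb R^{Nk}\times\mathscr C_\varepsilon$ such that:*

(a) *$\Pi\circ\Gamma_0=0$ and $J_\varepsilon\circ\Gamma_0\le c+\delta$ on $\mathscr D$, while $J_\varepsilon\circ\Gamma_0\le c-\delta$ on $\mathscr D_0$;*

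(b) *$\max J_\varepsilon\circ\Gamma>c-\delta$ for every $\Gamma$ homotopic to $\Gamma_0$ in $\{\Pi<2\}$ relative to $\mathscr D_0$.*

*Proof.* **Step I.** Put $c_i'=c_i-\delta/(2k)$. Condition (S2), used with a small enough tolerance, gives disjoint compact sets $Y_i\subset\overline{O_i'}$ and singular chains $\mathfrak s_i$ in $O_i$ such that:

- $\Sigma\ge c_i'$ on $Y_i$, and $\mathfrak s_i$ is nonzero in $H_*(O_i',O_i'\setminus Y_i)$;
- $E_z(U_{i,z})\le c_i+\delta/(2k)$ on the support $|\mathfrak s_i|$;
- $E_z(U_{i,z})\le c_i-\kappa_1$ on $|\partial\mathfrak s_i|$, with $\kappa_1>0$ independent of $\delta$.

In case (A) we take for $\mathfrak s_i$ the point $z_i^0$, and $Y_i=\overline{O_i'}$.

Put $O'=\prod O_i'$ and $Y=\prod Y_i$. By the Künneth formula, $\mathfrak s_1\times\dots\times\mathfrak s_k$ is nonzero in $H_*(O',O'\setminus Y)$. Subdivide it into simplices of diameter less than $L\varepsilon/2$, and discard those that meet $\{\min_{i\ne l}|z_i-z_l|\le2L\varepsilon\}$. The discarded simplices lie in $\{\min_{i\ne l}|z_i-z_l|\le3L\varepsilon\}$, which misses $Y$ for small $\varepsilon$. So the remaining chain $\mathfrak s$ represents the same class.

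With $\mathscr Q=[\frac12,2]^k$, define
$$\mathscr D=|\mathfrak s|\times\mathscr Q,\qquad\mathscr D_0=(|\partial\mathfrak s|\times\mathscr Q)\cup(|\mathfrak s|\times\partial\mathscr Q).$$
Fix $\zeta\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $\bigcup\overline\Lambda_i$, and put
$$u_i(y)=U_{i,z_i}\Big(\frac{y-z_i/\varepsilon}{t_i}\Big),\qquad v_i=\zeta(\varepsilon\,\cdot)u_i,\qquad\Gamma_0(z,t)=\big(z/\varepsilon,\ \max_iv_i\big).$$
On the image of $\Gamma_0$ we have $\tau<\eta$ and $4\mu_0-\eta\le\mu_i\le1/(4\mu_0)$. Hence $\Pi\circ\Gamma_0=0$.

**Step II.** By compactness of $\mathscr P$, we have $J_\varepsilon(v_i)=I_{z_i}(u_i)+o(1)$ uniformly as $\varepsilon\to0$. Arrange the values of the $v_i$ at each point as $v_{(1)}\ge\dots\ge v_{(k)}$. Since $J_\varepsilon$ is local, $\sum J_\varepsilon(v_{(i)})=\sum J_\varepsilon(v_i)$. By (27) we have $v_{(2)}\le s_0$, so $J_\varepsilon(v_{(i)})\ge\frac\alpha{2p}\int v_{(i)}^p$ for $i\ge2$. Thus
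$$J_\varepsilon(\Gamma_0(z,t))\le\sum_iI_{z_i}(u_i)-\frac\alpha{2p}\max_{i\ne l}\int\min\{u_i,u_l\}^p+o(1),$$
where the middle term is absent if $k=1$. This is at most $c+\delta/2+o(1)$.

At a point of $\mathscr D_0$, one of three things happens: some $t_i\in\{\frac12,2\}$, or some $z_i\in|\partial\mathfrak s_i|$, or some $|z_i-z_l|\le3L\varepsilon$. Each improves the bound by a positive amount independent of $\delta$ and $\varepsilon$. For the first we use (24). For the last we use that $\mathscr P$ is a compact set of positive functions. This proves (a).

**Step III.** The cell $\mathscr V_i$ contains $B_L(z_i/\varepsilon)$, and on it $u_l\le e_L$ for $l\ne i$. By (27),
$$|\Theta_i(\Gamma_0(z,t))-T_{z_i}(u_i)|\le\kappa_0+o(1).$$
Define $\Phi(a,u)=\big(\varepsilon a,(\Theta_i-Nc_i'/p)_i\big)\in O'\times\mathbb R^k$ on $\{\Pi<2\}$. By (24), for small $\delta$ and $\varepsilon$, the map $\Phi\circ\Gamma_0$ is linearly homotopic to $(z,t)\mapsto(z,(t_i-1)_i)$ as a map of pairs
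$$(\mathscr D,\mathscr D_0)\to\big(O'\times\mathbb R^k,\ (O'\times\mathbb R^k)\setminus(Y\times\{0\})\big).$$
The latter map sends $\mathfrak s\times\mathscr Q$ to a nonzero class. Hence so does $\Phi\circ\Gamma$ for $\Gamma$ as in (b), and its image must meet $Y\times\{0\}$. At such a point, Lemma 4.1 gives $J_\varepsilon\ge c-\delta/2-o(1)$, uniformly in $\Gamma$. □

**Corollary 4.3.** *For every small $\delta>0$ and every $\varepsilon<\varepsilon(\delta)$, there is a critical triple with $\lambda\le3\delta$ and $J_\varepsilon(u)\le c+\delta$.*

*Proof.* Combine Lemma 4.2, Proposition 6.1 and Lemma 2.4. □

**Lemma 4.4.** *Let $(a^n,u_n,\lambda_n)$ be critical triples with $\varepsilon_n\to0$ and $\lambda_n\to0$. The sets $O_i,O_i'$ may depend on $n$. Along a subsequence, $\varepsilon_na_i^n\to x_i\in\overline\Lambda_i$ and $u_n(a_i^n+\cdot)\to U_i$ locally uniformly, where $U_i$ is a solution at $x_i$. Moreover $|a_i^n-a_l^n|\to\infty$ for $i\ne l$, and*
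$$\Big\|u_n-\sum_iU_i(\cdot-a_i^n)\Big\|_{1,p}\to0,\qquad J_{\varepsilon_n}(u_n)\to\sum_iI_{x_i}(U_i).\tag{28}$$

*Proof.* By Proposition 2.3 and Lemmas 2.1 and 2.2, a subsequence of $u_n(a_i^n+\cdot)$ converges locally uniformly and in $W^{1,p}_{\rm loc}$. The limit $U_i$ solves (8) at $x_i$, and $\int_{B_R}U_i^p\ge\mu_0$.

Suppose that $a_l^n-a_i^n\to z$ along a subsequence, for some $l\ne i$. Then $K_i=K_l$, $|z|\ge L$ and $\int_{B_R(z)}U_i^p\ge\mu_0$. By (26), both $B_R$ and $B_R(z)$ meet one ball of radius $R'$. This contradicts $L>2R+2R'$.

So the centres separate, and (28) follows from the decay in Proposition 2.3. □

**Lemma 4.5.** *Fix the sets $O_i,O_i'$. If $\varepsilon$ and $\lambda$ are small enough, every critical triple satisfies $\varepsilon a_i\in O_i$ for each $i$ such that $K_i$ is not a well.*

*Proof.* Otherwise Lemma 4.4 gives a sequence with $x_i\in\overline{O_i'}\setminus O_i$ for such an $i$. We omit the index $n$. Let $\mathscr I=\{l:x_l=x_i\}$. Let $\zeta$ be a cut–off function, equal to $1$ near $x_i$, whose small support contains no other limit point $x_l$.

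Apply (19) to (18), with $H=G(\varepsilon y,s)-\lambda P(y,s)$ and $X=\zeta(\varepsilon y)e$, where $e\in\mathbb R^N$. The derivative $DX$ is $O(\varepsilon)$ and is supported at distance of order $1/\varepsilon$ from the centres. By (28),
$$\varepsilon\sum_{l\in\mathscr I}e\cdot\mathscr F_{x_i}(U_l)+\lambda\int X\cdot P_y=o(\varepsilon).\tag{29}$$
The terms with $\chi_1$ in (13) vanish near $a$, because the centres separate. Hence (17) and $\lambda\partial_a\Pi=0$ give
$$\lambda\int X\cdot P_y=-\lambda\sum_{l\in\mathscr I}e\cdot\partial_{a_l}\big[\chi_2(\mu_l)+\chi_3(\tau)\big]=\lambda\varepsilon\sum_{l\in\mathscr I}e\cdot D\pi_l(\varepsilon a_l)=o(\varepsilon).$$
Thus $\sum_{l\in\mathscr I}\mathscr F_{x_i}(U_l)=0$. This sum is a positive multiple of $Dh(x_i)$, by (9) in case (B) and by Theorem 3.2(c) in case (C). This contradicts (S1). □

## 5. PROOFS OF THE MAIN RESULTS

**Proof of Theorem 1.2.** For the wells, fix $O_i,O_i'$ once and for all. For the other sets, take a sequence of such pairs shrinking to $K_i$. For each pair, Corollary 4.3 and Lemma 4.5 apply once $\delta$ and then $\varepsilon$ are small. A diagonal choice gives, for every small $\varepsilon$, a critical triple $(a,u,\lambda)$ such that, as $\varepsilon\to0$,
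$$\lambda\to0,\qquad\limsup J_\varepsilon(u)\le c.$$
Moreover $\varepsilon a_i\in O_i$ and $\operatorname{dist}(\varepsilon a_i,K_i)\to0$ whenever $K_i$ is not a well.

Take any sequence $\varepsilon\to0$ and pass to a subsequence as in Lemma 4.4. For every $i$ we have $I_{x_i}(U_i)\ge\Sigma(x_i)\ge c_i$, while $\sum I_{x_i}(U_i)\le c$. So all these inequalities are equalities. Each $U_i$ is therefore a ground state, and $x_i\in K_i$ for the wells too.

We now show that the penalization disappears. Since $U_i\le M_0$, (28) gives
$$\tau\to\sum_i\tau_R(U_i)\le2\eta,\qquad\mu_i\to\|U_i\|_p^p-\tau_R(U_i)\in\Big(2\mu_0,\frac1{2\mu_0}\Big).$$
So for small $\varepsilon$, all terms of (13) except possibly $\chi_3(\tau)$ vanish near $(a,u)$.

Suppose that $\lambda\chi_3'(\tau)\ne0$ along a subsequence. Then (16) gives $\partial_{a_i}\tau=0$, so $\int(D\omega)(y/R)U_i^p=0$ for all $i$. By (25), the limit of $\tau$ is less than $\eta$. Hence $\chi_3'(\tau)=0$ eventually, a contradiction.

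As the sequence was arbitrary, $\lambda P=0$ for all small $\varepsilon$. By Proposition 2.3, $u_\varepsilon(x)=u(x/\varepsilon)$ is a positive solution of $(P_\varepsilon)$.

Let $x_{\varepsilon,i}/\varepsilon$ be a maximum point of $u$ on $\mathscr V_i$. Since $\max U_i>s_0$, we have $u_\varepsilon(x_{\varepsilon,i})>s_0$ for small $\varepsilon$. The decay estimate then gives $|x_{\varepsilon,i}/\varepsilon-a_i|\le C$. Properties (b), (c), (d) follow from Proposition 2.3 and Lemma 4.4. □

**Proof of Theorem 1.1.** Apply case (B) of Theorem 1.2 with $j=|\xi|^p/p$ and constant $\varrho$. The $C^{1,\beta}_{\rm loc}$ regularity follows from [17, 28]. □

**Proof of Theorem 1.3.** The first statement of (i) is part of Theorem 3.2(a). The second follows from (29) with $\lambda=0$, which uses only the equation and the convergence in (d).

For (ii), let $V=1$. Take smooth, nonzero functions $f_0,b,f_1\ge0$, supported in $[1,2]$, $[2,3]$, $[3,4]$ respectively, with $\int f_0>2^p/p$. For $t\ge0$ consider
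$$-\Delta_pU+U^{p-1}=f_0(U)+tf_1(U).$$
Testing with $(U-2)^+$ shows that every solution has either $\max U\le2$ or $\max U>3$. Call these solutions *low* and *high*. The low solutions do not depend on $t$, and for $t=0$ all solutions are low.

The proof of Theorem 3.2 applies with $t$ as the parameter in place of $x$. So the least energy $\Sigma_t$ is continuous, and the centred ground states are compact for bounded $t$. By (21), $\Sigma_t$ is nonincreasing and tends to zero. Let $t_*$ be the largest $t$ with $\Sigma_t=\Sigma_0$, and put $f=f_0+t_*f_1$.

For this $f$ there is a low ground state $U_-$. For $t>t_*$ all ground states are high, so by compactness there is also a high ground state $U_+$ for $f$. By compactness again, we may multiply $b$ by a constant so that $\int(b(U)-1)|DU|^p>0$ for all high ground states. For the low ones this integral is negative.

On a small ball $\Omega$ centred at $x_0=0$, define
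$$j(x,s,\xi)=\frac1p\big(1+x^1(b(s)-1)-|x|^2\big)|\xi|^p,$$
where $x^1$ is the first coordinate of $x$. Then $Q_x$ does not depend on $x$, and
$$T_x(U_\pm)=(1-|x|^2)T_0(U_\pm)\pm\kappa_\pm x^1\quad\text{with }\kappa_\pm>0.$$
For $x\ne0$, at least one of these is smaller than its value at $0$. By (21), $\Sigma(x)<\Sigma(0)$. On the other hand, the first component of $\mathscr F_0(U)$ is $\frac1p\int(b(U)-1)|DU|^p$, which is nonzero for every ground state $U$ at $0$. Part (i) completes the proof. □

## 6. APPENDIX. TOOLS OF CRITICAL POINT THEORY

Let $Z$ be a closed convex subset of a Banach space. Let $J,\Pi:Z\to\mathbb R$ be continuous, with $\Pi\ge0$. Assume that the one–sided derivatives $J'(w)[v-w]$ and $\Pi'(w)[v-w]$ exist, are affine in $v$, and are continuous on $Z\times Z$.

**Proposition 6.1.** *Let $\mathscr D_0\subset\mathscr D$ be compact metric spaces. Let $\Gamma_0\in C(\mathscr D,Z)$ satisfy* (a) *and* (b) *of Lemma 4.2, with $J$ in place of $J_\varepsilon$. Then for every $\sigma>0$ there are $w\in Z$ and $\lambda\in[0,3\delta]$ such that $\Pi(w)\le1$, $J(w)\le c+\delta$ and*
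$$(J+\lambda\Pi)'(w)[v-w]\ge-\sigma\|v-w\|\quad\text{for all }v\in Z.$$

*Proof.* Put $\widetilde J=J+3\delta\Pi$. Let $\mathscr H$ be the set of maps as in (b) that take values in $\{\Pi\le1,\ \widetilde J\le c+\delta\}$. It contains $\Gamma_0$. It is complete for the uniform distance, because a map into $\{\Pi\le1\}$ is linearly homotopic in $\{\Pi<2\}$ to all nearby maps. Ekeland's principle [25, Chapter 4] gives $\Gamma\in\mathscr H$ with
$$\max J\circ\Gamma'\ge\max J\circ\Gamma-\tfrac\sigma2\|\Gamma'-\Gamma\|_\infty\quad\text{for all }\Gamma'\in\mathscr H.\tag{30}$$
Let $\mathscr D_1$ be the set where $J\circ\Gamma$ is maximal. Suppose that for every $w\in\Gamma(\mathscr D_1)$ there is $v\in Z$ with
$$J'(w)[v-w]+\sigma\|v-w\|<0,\qquad\widetilde J'(w)[v-w]+\sigma\|v-w\|<0.\tag{31}$$
These conditions are open in $w$ and convex in $v$. A partition of unity gives a continuous map $v$, defined on a neighbourhood of $\mathscr D_1$, that satisfies (31) with $w=\Gamma$. We may take this neighbourhood inside $\{J\circ\Gamma>c-\delta\}$. Then it misses $\mathscr D_0$, and $\Pi\circ\Gamma<2/3$ on it.

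Let $\zeta$ be a cut–off function supported in this neighbourhood and equal to $1$ near $\mathscr D_1$. Put
$$\Gamma_t=\Gamma+t\zeta\,\frac{v-\Gamma}{\|v-\Gamma\|}.$$
For small $t>0$, both $J$ and $\widetilde J$ decrease by at least $\sigma t\zeta$, and $\Pi\circ\Gamma_t\le1$. So $\Gamma_t\in\mathscr H$ and $\max J\circ\Gamma_t\le\max J\circ\Gamma-\sigma t$. This contradicts (30).

Hence, for some $w\in\Gamma(\mathscr D_1)$, the two convex functions of $v$ in (31) are never both negative. By separation in $\mathbb R^2$, some convex combination of them is nonnegative on $Z$. □

We recall some standard facts [8, 9, 11]. Let $h$ be of class $C^1$, and let $K\subset\{h=h_0\}$ be an *isolated critical set*, that is, a compact set of critical points with no other critical point nearby. There is a smooth flow that fixes $K$ and strictly decreases $h$ elsewhere near $K$. There are also $\bar\kappa>0$ and a compact neighbourhood $W\subset\{h\ge h_0-\bar\kappa\}$ of $K$, containing no other critical point, which orbits leave only through the level $h_0-\bar\kappa$.

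For $0<\delta\le\bar\kappa$, put $W_\delta=W\cap\{h\le h_0-\delta\}$. The spaces $W/W_\delta$ have the pointed homotopy type of one finite complex $X$, the Conley index. The *critical groups* of $K$ are $\widetilde H_*(X)\cong H_*(W,W_\delta)$. Their Euler characteristic is the degree of $Dh$ near $K$. For an isolated critical point, the group of degree zero is nontrivial only at a minimum.

**Proposition 6.2.** (a) *A well $K$ is $1$–stable. It is $m$–stable for all $m$ if some continuous map $K\to S^d$, $d\ge1$, is nonzero on $H_d$.*

(b) *Let $K$ be a well of $-h$, with $h\in C^1$. If $K$ has arbitrarily small neighbourhoods with no critical point on their boundary, then it is $m$–stable for all $m$.*

(c) *An isolated critical set with nontrivial critical groups is $1$–stable. Let $d$ be the largest degree with $\widetilde H^d(X;\mathbb Z)\ne0$. If $d\ge1$ and $H^d(X;\mathbb Z)\otimes\mathbb F\ne0$, the set is $m$–stable for all $m$.*

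The last condition on $\mathbb F$ always holds for some field. It holds for every field if $H^d(X;\mathbb Z)$ is infinite, as for a nondegenerate saddle point.

*Proof.* (a) For $m=1$, take $Y_1=\overline{O'}$ and the class of a point of $K$. For general $m$, extend the map to $\overline{O'}$, which is possible when $O'$ is small. Let the $Y_i$ be the preimages of $m$ distinct points.

(b) Choose $\kappa$ with $h<h_0-\kappa$ on $\partial O$, and let the $Y_i$ be distinct points close to $K$. The fundamental class of $O$ along the compact set $O\cap\{h\ge h_0-\kappa\}$ has nonzero image in (4).

(c) Take neighbourhoods $O\Subset O'\Subset\operatorname{int}W$ of $K$, so that (S1) holds. Fix a smaller neighbourhood $O_0\Subset O$. There is $\kappa\in(0,\bar\kappa/3)$ such that $h$ drops by at least $3\kappa$ along every orbit from $O_0$ to $\partial O$. For $\delta\in(0,\kappa)$, put
$$O_1=O_0\cap\{h<h_0+\delta\},\qquad W^-=W\cap\{h<h_0\}.$$
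Stop the flow at the level $h_0-\bar\kappa$. In finite time it carries $W$ into $O_1\cup W^-$, and it carries each compact subset of $W^-$ into $W_\delta$. By excision,
$$H_*(O_1,O_1\cap W^-)\to H_*(W,W^-)\cong H_*(W,W_\delta)$$
is onto. The boundary of a relative cycle in $O_1$ can be pushed by the flow into $\{h\le h_0-2\kappa\}$ without leaving $O$. Hence the group on the left of (4) also maps onto $H_*(W,W_\delta)$. For $m=1$ it now suffices to take $Y_1=W\setminus W^-$.

Under the additional assumptions, $H^n(X;\mathcal G)=0$ for all $n>d$ and all abelian groups $\mathcal G$. By obstruction theory, every class in $H^d(X;\mathbb Z)$ is then induced by a map $X\to S^d$. So there is a map $\phi:(W,W_\delta)\to(S^d,*)$ that is nonzero in $\mathbb F$–homology.

Take distinct points $e_1,\dots,e_m\in S^d\setminus\{*\}$ and put $Y_i=\phi^{-1}(e_i)$. The map (4), followed by $\phi_*:H_d(O',O'\setminus Y_i)\to H_d(S^d,S^d\setminus\{e_i\})$, is nonzero. Hence (4) is nonzero. □
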